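# A short proof of Komlós's conjecture on Hamiltonian subsets and of its stability version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Liu, Sharifzadeh and Staden proved that every graph of average degree at least $d$, with two exceptions, has at least $(2-o(1))2^{d+1}$ Hamiltonian subsets. Their proof uses the regularity lemma, the blow-up lemma and sublinear expanders. We give a short elementary proof, with an exponentially small error term, based on a two-term recursion for paths. The same recursion proves Komlós's 1981 conjecture for every $d$.

## 1. Introduction

A set of vertices of a graph $G$ is *Hamiltonian* if it is the vertex set of a cycle. Let $c(G)$ be the number of Hamiltonian sets. In 1981 Komlós conjectured that $\delta(G)\ge d$ implies
$$c(G)\ge c(K_{d+1})=2^{d+1}-\binom{d+1}{2}-d-2 .$$
Tuza [9] proved that average degree at least $d\ge3$ forces $c(G)\ge 2^{d/2}$.

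Kim, Liu, Sharifzadeh and Staden [6, Theorem 1.3] proved the conjecture for large $d$, in the following stronger form. Let $K_{d+1}*K_d$ consist of a $K_{d+1}$ and a $K_d$ sharing exactly one vertex. For $0<\alpha\le1$ and every integer $d\ge d_0(\alpha)$, each graph of average degree at least $d$ other than $K_{d+1}$ and $K_{d+1}*K_d$ satisfies $c(G)\ge(2-\alpha)2^{d+1}$.

Their 40-page paper treats dense graphs with the regularity and blow-up lemmas, and sparse graphs with two separate constructions in sublinear expanders. To my knowledge it contains the only previous proof, and the conjecture has remained open for general $d$. Later work gives bounds in terms of the order and the "crux" of the graph [1], and sharp bounds for dense regular graphs [2, 7].

We give a short proof of the theorem of [6], with an explicit error term.

**Theorem 1.** *Let $d\ge 10^7$ be an integer. Let $G$ be a graph of average degree at least $d$ that is not isomorphic to $K_{d+1}$ or $K_{d+1}\ast K_d$. Then*
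$$c(G)\ge \bigl(1-\exp(-d/2000)\bigr)\,2^{d+2}.$$

This gives the theorem of [6] with $d_0(\alpha)=\max\{10^7,\,2000\ln(2/\alpha)\}$. The constants are not optimised, but the relative error cannot decay faster than exponentially. To see this, join a new vertex to $\lceil d/2\rceil$ vertices of $K_{d+1}$. No set containing the new vertex and none of its neighbours is Hamiltonian.

The proof of Theorem 1 occupies Sections 2 and 3. Section 4, which is not needed for Theorem 1, settles the original conjecture in full.

**Theorem 2.** *For every integer $d\ge1$, every graph $G$ with $\delta(G)\ge d$ satisfies $c(G)\ge c(K_{d+1})$. For $d\ge3$, equality holds only for $K_{d+1}$.*

**The idea.** Let $z$ be a neighbour of $x$. We count the $x$–$y$ paths that avoid $z$ and those that begin with $xz$. Each count takes place in a graph with one vertex deleted. If $z$ has least possible degree, the two deletions lower a suitable variant of the average degree by at most one on average. So the count doubles with each unit of degree. Unless the graph is nearly complete, the count more than doubles, and a bounded number of steps gains the constant factor we need. This makes it unnecessary to distinguish dense graphs from sparse ones.

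**Credit and tools.** Lemmas 7 and 5(i) below are counting analogues of the theorems of Erdős and Gallai [3] and of Fan [4] on long paths between two given vertices of a 2-connected graph. We do not use those theorems. Counting vertex sets of $x$–$y$ paths, and multiplying two such counts, already appear in [6]. So does the random-subset argument for nearly complete graphs, which we reprove in a paragraph.

Besides Menger's theorem and basic facts about blocks, we use only the following two results.

* **Pósa's theorem [8].** A graph on $N\ge3$ vertices has a Hamilton cycle if, for each integer $1\le j<N/2$, fewer than $j$ vertices have degree at most $j$.
* **Hoeffding's inequality [5].** If $X\sim\mathrm{Bin}(N,1/2)$ and $\lambda>0$, then each of the events $X\ge N/2+\lambda$ and $X\le N/2-\lambda$ has probability at most $\exp(-2\lambda^2/N)$.

All graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges, and $G+xy$ for $G$ with the edge $xy$ added if it is absent.

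## 2. Counting paths

For distinct vertices $x,y$, let $p_{xy}(G)$ be the number of distinct vertex sets of $x$–$y$ paths **with at least three vertices**. Adding the edge $xy$ does not change this number. If $xy$ is an edge, all these sets are Hamiltonian, so $c(G)\ge p_{xy}(G)$.

Let $z\ne y$ be a neighbour of $x$. A path that avoids $z$ and a path that begins with $xz$ have different vertex sets. Hence
$$p_{xy}(G)\ge p_{xy}(G-z)+p_{zy}(G-x).\tag{1}$$

For a graph with $n\ge3$ vertices and $m$ non-edges, define
$$\mu(G)=\frac{2(e(G)-1)}{n-2}=n+1-\frac{2m}{n-2}.\tag{2}$$
We use this variant of the average degree because it behaves well at 2-cuts.

Suppose that $G$ is 2-connected and $\{u,v\}$ is a *2-cut*, meaning that $G-\{u,v\}$ is disconnected. Partition $V(G)\setminus\{u,v\}$ into nonempty sets $U_1,U_2$ with no edges between them. We call the graphs $G_i=G[U_i\cup\{u,v\}]+uv$ the *sides* of the cut. By Menger's theorem, each vertex of $U_i$ lies on a cycle of $G_i$ through the edge $uv$. In particular, both sides are 2-connected.

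**Lemma 3.** *In this situation:*

(a) $\max\{\mu(G_1),\mu(G_2)\}\ge\mu(G)$;

(b) $c(G)\ge p_{uv}(G_1)\,p_{uv}(G_2)$;

(c) $p_{xy}(G)\ge\max\{p_{xy}(G_1),\,p_{uv}(G_2)\}$ *for all distinct* $x,y\in V(G_1)$.

*Proof.* For (a), note that
$$|G|-2=\sum_i(|G_i|-2)\qquad\text{and}\qquad e(G)-1\le\sum_i(e(G_i)-1).$$

For (b), combine a $u$–$v$ path through $U_1$ with one through $U_2$.

For (c), an $x$–$y$ path of $G_1$ becomes a path of $G$ when the edge $uv$, if used, is replaced by a $u$–$v$ path through $U_2$. Its set of vertices in $G_1$ is unchanged, so $p_{xy}(G)\ge p_{xy}(G_1)$.

Next, fix two disjoint, possibly trivial, paths in $G_1$ from $\{x,y\}$ to $\{u,v\}$. Neither uses the edge $uv$. They extend every $u$–$v$ path through $U_2$ to an $x$–$y$ path of $G$, so $p_{xy}(G)\ge p_{uv}(G_2)$. ∎

The key step is the choice of $z$ in (1).

**Lemma 4.** *Let $G$ have $n$ vertices, $m$ non-edges and minimum degree at least $3$. Let $xy$ be an edge with $\deg x\le\deg y$, and let $z$ be a vertex of least degree in $N(x)\setminus\{y\}$. Then*
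$$2^{\mu(G-x)}+2^{\mu(G-z)}\ge\Bigl(1+\frac{2m^2}{3n^4}\Bigr)2^{\mu(G)}.$$

*Proof.* Let $a$ and $b$ be the degrees of $x$ and $z$ in the complement of $G$, and put $t=2m/(n-2)$. Degrees in the complement are at most

* $a$ for $x$ and $y$,
* $n-4$ for the $a$ non-neighbours of $x$,
* $b$ for the $n-2-a$ vertices of $N(x)\setminus\{y\}$.

Summing gives $2m\le 2a+a(n-4)+(n-2-a)b=(n-2)(a+b)-ab$. That is,
$$a+b-t\ge \frac{ab}{n-2}.\tag{3}$$
By (2),
$$\mu(G-x)=n-\frac{2m-2a}{n-3}=\mu(G)-1+\frac{2a-t}{n-3},$$
and the same holds for $G-z$ with $b$ in place of $a$.

We now use (3), together with $2^r\ge1+2r/3$ for $r\ge0$ and $\cosh(r\ln2)\ge1+r^2/6$ for all real $r$:
$$
\begin{aligned}
\frac{2^{\mu(G-x)}+2^{\mu(G-z)}}{2^{\mu(G)}}
&=2^{(a+b-t)/(n-3)}\cosh\frac{(a-b)\ln 2}{n-3}\\
&\ge\Bigl(1+\frac{4ab}{6n^2}\Bigr)\Bigl(1+\frac{(a-b)^2}{6n^2}\Bigr)\ \ge\ 1+\frac{(a+b)^2}{6n^2}.
\end{aligned}
$$
Finally, (3) gives $a+b\ge t\ge 2m/n$. ∎

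**Lemma 5.** *Let $x,y$ be distinct vertices of an $n$-vertex graph $G$, and let $k\ge0$ be an integer.*

(i) *If $G$ is 2-connected, then $p_{xy}(G)\ge2^{\mu(G)-4}$.*

(ii) *If $G$ is $(k+2)$-connected and has at least $n^2/40+kn$ non-edges, then*
$$p_{xy}(G)\ge\Bigl(1+\frac1{2400}\Bigr)^k2^{\mu(G)-4}.$$

*Proof.* By symmetry, assume $\deg x\le\deg y$.

(i) We use induction on $n$. Adding $xy$ does not decrease $\mu$, so we may assume that $xy$ is an edge. If $n=3$, then $\mu(G)=4$ and $p_{xy}(G)=1$. Now let $n\ge4$.

If $G$ has a 2-cut, label its sides so that the edge $xy$ lies in $G_1$. The bound then follows from Lemma 3(a),(c) and induction.

Otherwise $G$ is 3-connected. Choose $z$ as in Lemma 4. Both $G-z$ and $G-x$ are 2-connected, so (1), induction and Lemma 4 give
$$p_{xy}(G)\ge2^{\mu(G-z)-4}+2^{\mu(G-x)-4}\ge2^{\mu(G)-4}.$$

(ii) We use induction on $k$, the case $k=0$ being given by (i). Let $k\ge1$, put $q=1+1/2400$, and apply Lemma 4 to $G'=G+xy$. Since $G'$ has at least $n^2/40$ non-edges, the factor in that lemma is at least $q$.

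Adding an edge and deleting a vertex destroys at most $n$ non-edges. Hence $G'-z$ and $G'-x$ satisfy the hypotheses with $k-1$ in place of $k$. By (1),
$$p_{xy}(G)\ge q^{k-1}\bigl(2^{\mu(G'-z)-4}+2^{\mu(G'-x)-4}\bigr)\ge q^k\,2^{\mu(G')-4}\ge q^k\,2^{\mu(G)-4}.\qquad ∎$$

## 3. Proof of Theorem 1

Fix an integer $d\ge10^7$ and put $\varepsilon=\exp(-d/2000)$. The *surplus* of a graph $H$ is
$$s(H)=2e(H)-d(|H|-1).$$
If $|H|\ge2$ and $s(H)\ge0$, then $|H|\ge d$. Call $H$ a *core* if it is 2-connected, $s(H)\ge0$ and $\delta(H)\ge d/2$.

**Lemma 6.** *Every core $H$ with $c(H)<2^{d+2}$ satisfies $c(H)\ge(1-\varepsilon)2^{|H|}$.*

*Proof.* Let $H$ have $n\ge d$ vertices and $m$ non-edges. From $s(H)\ge0$ we get $\mu(H)\ge d$. Lemma 5(i), applied to an edge, gives $\mu(H)<d+6$. Put $k=6\cdot2400$, so that $(1+1/2400)^k\ge2^6$.

*Step 1: $H$ is $(k+2)$-connected.* Suppose not. Take a smallest vertex cut and delete all but two of its vertices, keeping $u$ and $v$. The remaining graph $H'$ is 2-connected and has the 2-cut $\{u,v\}$.

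We deleted at most $k-1$ vertices, and so at most $(k-1)(n-1)\le k(n-2)$ edges. Thus $\mu(H')\ge d-2k$. By Lemma 3(a), one side $H_1$ has $\mu(H_1)\ge d-2k$.

In the other side $H_2$, all vertices except $u$ and $v$ have degree at least $d/2-k$. These degrees sum to at most $2(e(H_2)-1)$, so $\mu(H_2)\ge d/2-k$. Lemmas 3(b) and 5(i) now give
$$c(H)\ge 2^{3d/2-3k-8}\ge2^{d+2},$$
a contradiction.

*Step 2: $H$ is nearly complete.* If $m\ge n^2/40+kn$, then Lemma 5(ii) gives $c(H)\ge2^6\cdot2^{d-4}=2^{d+2}$. Therefore
$$m<n^2/40+kn<0.027n^2 .$$
By (2), $d+6>\mu(H)>0.945n$, so $\delta(H)\ge d/2>0.47n$. Call a vertex *low* if its degree is at most $0.6n$. Each low vertex lies in at least $0.39n$ non-edges, so there are at most $2m/(0.39n)<0.14n$ low vertices.

*Step 3: almost every set is Hamiltonian.* Let $A$ be a uniformly random subset of $V(H)$. By Hoeffding's inequality, with probability at least $1-(n+1)\exp(-n/1250)\ge1-\varepsilon$ we have
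$$|A|\le0.52n\qquad\text{and}\qquad |N(w)\cap A|\ge\tfrac12\deg w-0.02n\quad\text{for all }w\in V(H).$$
In that event $A$ is nonempty and $H[A]$ has minimum degree greater than $0.2n$. Moreover, all its vertices except the fewer than $0.14n$ low ones have degree at least $0.28n>|A|/2$. By Pósa's theorem, $A$ is Hamiltonian. ∎

*Proof of Theorem 1.* The average degree condition says that $s(G)\ge d$. Start with the list consisting of $G$ alone. While some graph $H$ in the list is not a core, apply to it the first of the following operations that is possible.

1. If $s(H)<0$, discard $H$.
2. If $H$ has a vertex of degree less than $d/2$, delete that vertex.
3. Otherwise $H$ has no isolated vertex and is not 2-connected. Write it as the union of two subgraphs that have at least two vertices each and share exactly one vertex. Replace $H$ by these two subgraphs.

Each operation replaces a graph by at most two smaller ones, each with at least two vertices, so the process ends. Operations 1 and 2 strictly increase the total surplus, and operation 3 preserves it.

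We obtain cores $H_1,\dots,H_r\subseteq G$ with $\sum_i s(H_i)\ge d$. Any two share at most one vertex, so $c(G)\ge\sum_i c(H_i)$. By Lemma 6, the required bound holds unless
$$\sum_i2^{|H_i|}<2^{d+2}.\tag{4}$$

Suppose that (4) holds. Then each $H_i$ has order $d$ or $d+1$. A core of order $d$ is $K_d$ and has surplus $0$. A core of order $d+1$ has surplus at most $d$, with equality only for $K_{d+1}$.

Some core must therefore have order $d+1$. By (4) there is exactly one such core, and at most one core of order $d$. Since the total surplus is at least $d$, the final list is $(K_{d+1})$ or $(K_{d+1},K_d)$, and its total surplus is exactly $d$.

It follows that operations 1 and 2 were never used. Hence $G$ is $K_{d+1}$ or $K_{d+1}*K_d$, contrary to assumption. ∎

## 4. Komlós's conjecture for every $d$

This section uses only (1) and the facts about 2-cuts in Section 2. Put
$$P_d=2^{d-1}-1,\qquad Q_d=2^d-d-1,\qquad C_d=c(K_{d+1}).$$
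In $K_{d+1}$, there are $P_d$ Hamiltonian sets containing two given vertices and $Q_d$ containing one given vertex. For $d\ge2$,
$$P_d=2P_{d-1}+1,\qquad Q_d=Q_{d-1}+P_d,\qquad C_d=C_{d-1}+Q_d,\qquad 2P_d>Q_d.$$

**Lemma 7.** *Let $d\ge2$, and let $x,y$ be distinct vertices of a 2-connected graph $G$ in which all other vertices have degree at least $d$. Then $p_{xy}(G)\ge P_d$.*

*Proof.* We use induction on $|G|$, for all $d$ simultaneously. The case $d=2$ is clear because $P_2=1$. Let $d\ge3$, so that $|G|\ge4$. We may assume that $xy$ is an edge.

If $G$ has a 2-cut, label the sides so that $xy$ lies in $G_1$. Then $p_{xy}(G)\ge p_{uv}(G_2)\ge P_d$ by Lemma 3(c) and induction. So assume that $G$ is 3-connected.

Suppose that $x$ and $y$ have a common neighbour $z$. By induction, both terms on the right of (1) are at least $P_{d-1}$. Neither accounts for the set $\{x,z,y\}$, so $p_{xy}(G)\ge2P_{d-1}+1=P_d$.

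Now suppose that they have no common neighbour. Then $F=G-\{x,y\}$ is connected and $\delta(F)\ge d-1\ge2$. We claim that $F$ has distinct vertices $z\in N(x)$ and $w\in N(y)$ with $p_{zw}(F)\ge P_{d-1}$.

If $F$ is 2-connected, any choice works by induction. Otherwise, let $B$ be an end-block of $F$, with cut vertex $b$. It is 2-connected because $\delta(F)\ge2$. Since $G-\{y,b\}$ is connected, $x$ has a neighbour $z$ in $B-b$. Since $G-\{x,b\}$ is connected, $y$ has a neighbour $w$ in $F-V(B)$. Appending a fixed $b$–$w$ path of $F$ gives $p_{zw}(F)\ge p_{zb}(B)$, which is at least $P_{d-1}$ by induction. This proves the claim.

We now have three disjoint families of vertex sets of $x$–$y$ paths:

* at least $P_{d-1}$ that avoid $z$, by induction applied to $G-z$;
* at least $P_{d-1}$ that contain both $z$ and $w$, by the claim;
* at least one that contains $z$ but not $w$, given by $xz$ followed by a $z$–$y$ path in the connected graph $G-\{x,w\}$.

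Hence $p_{xy}(G)\ge 2P_{d-1}+1=P_d$. ∎

**Lemma 8.** *If $G$ is 2-connected and $\delta(G)\ge d\ge2$, then every vertex $x$ lies in at least $Q_d$ Hamiltonian sets.*

*Proof.* We use induction on $d$. The case $d=2$ is clear because $Q_2=1$, so let $d\ge3$.

If $G$ is 3-connected, choose a neighbour $y$ of $x$. By Lemma 7, at least $P_d$ Hamiltonian sets contain both $x$ and $y$. By induction applied to $G-y$, at least $Q_{d-1}$ contain $x$ but not $y$. This gives $Q_d$ sets in total.

Otherwise $G$ has a 2-cut $\{u,v\}$, with $x$ in the side $G_1$, say. By Lemma 7, $p_{uv}(G_2)\ge P_d$. It suffices to find two cycles of $G_1$ through $x$ and the edge $uv$ that have different vertex sets. Replacing $uv$ by the paths in $G_2$ then gives $2P_d>Q_d$ sets.

If $x\in\{u,v\}$, two such cycles exist because $p_{uv}(G_1)\ge P_d\ge3$.

If $x\notin\{u,v\}$, start with one such cycle $C$. Since $\deg x\ge3$, some edge at $x$ is not an edge of $C$. Since $G_1-x$ is connected, this edge begins a path $R$ in $G_1$ from $x$ to another vertex of $C$, with no internal vertex on $C$. The ends of $R$ divide $C$ into two arcs. Replace the arc not containing the edge $uv$ by $R$. This changes the vertex set, because $R$ and that arc have disjoint interiors and are not both single edges. ∎

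*Proof of Theorem 2.* We use induction on $d$. The case $d=1$ is trivial because $C_1=0$. Let $d\ge2$.

If $G$ is 2-connected, then for every vertex $x$, Lemma 8 and induction give
$$c(G)\ge c(G-x)+Q_d\ge C_{d-1}+Q_d=C_d.\tag{5}$$

Otherwise $G$ has two blocks $B_1,B_2$ that each contain at most one cut vertex of $G$. Both are 2-connected, since $\delta(G)\ge2$. Let $b_i$ be the cut vertex in $B_i$, or any vertex of $B_i$ if there is none. By induction, $c(B_i-b_i)\ge C_{d-1}$. By Lemma 7 applied to an edge at $b_i$, at least $P_d$ Hamiltonian sets of $B_i$ contain $b_i$. Hence
$$c(G)\ge2(C_{d-1}+P_d)>C_d.$$

Finally, suppose that $c(G)=C_d$. Then $G$ is 2-connected, and (5) gives $c(G-x)=C_{d-1}$ for every $x$. For $d=2$ this says that every cycle is spanning, so $G$ is a cycle. For $d\ge3$, induction shows that each $G-x$ is $(d-1)$-regular: it is a cycle if $d=3$ and $K_d$ if $d\ge4$. Since $\delta(G)\ge d$, every $x$ is then adjacent to all other vertices, and so $G=K_{d+1}$. ∎
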